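\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\rk}{\opname{rk}}
\newcommand{\len}{\opname{len}}
\newcommand{\lk}{\opname{lk}}
\newcommand{\St}{\opname{St}}
\newcommand{\spn}{\opname{span}}
\newcommand{\go}{\opname{G_0}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mh}{\mathcal{H}}
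\newcommand{\md}{\mathcal{D}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\good}{\mathrm{good}}

\begin{document}

\title[Cluster complexes for hereditary categories]{On the homotopy type of cluster complexes for hereditary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mh$ be a connected hereditary abelian category with tilting objects over an arbitrary field. We determine the homotopy type of the cluster complex of $\mh$, and that of the natural cell complex whose $1$-skeleton is the cluster-tilting graph. Both are contractible for a representation-infinite hereditary algebra. We deduce that the tilting graph of a connected wild quiver with at least three vertices has infinitely many components, which completes the proof of a conjecture of Happel and Unger. We also count the components of the cluster-tilting graph over every field, and prove the conjecture of Warkentin and Kim--Yamazaki on the fundamental group of the exchange graph of an acyclic cluster algebra.
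\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Up to derived equivalence, connected hereditary abelian categories with tilting objects over a field $k$ come in two families: the module categories $\mod A$ of finite dimensional hereditary algebras, and the categories $\coh\X$ of coherent sheaves on exceptional curves~\cite{H01,HR}. If $k$ is algebraically closed, the exceptional curves are the weighted projective lines.

The basic tilting objects of such a category $\mh$ are the vertices of the \emph{tilting graph} $\mg_t(\mh)$, whose edges record the replacement of one indecomposable summand. The cluster-tilting objects of the cluster category of $\mh$ give the \emph{cluster-tilting graph} $\mg_{ct}(\mh)$ in the same way. The following conjecture was made in~\cite{HU}.

\begin{conjecture*}[Happel--Unger]
Let $k$ be algebraically closed. Suppose that $\mh$ is connected and has the derived category of a wild hereditary algebra, or of a tubular or wild weighted projective line. Then the absence of nonzero projective objects in $\mh$ is necessary and sufficient for $\mg_t(\mh)$ to be connected.
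\end{conjecture*}

Sufficiency was proved by Happel and Unger~\cite{HU} for the derived categories of wild algebras, by Barot, Kussin and Lenzing~\cite{BKL} in the tubular case, and by Fu and Geng~\cite{FG} in general. Necessity is Unger's conjecture~\cite{U} that a wild hereditary algebra never has a connected tilting graph. Its stronger form predicts infinitely many components when there are at least three simple modules, and Warkentin~\cite{W} confirmed this in all but finitely many cases. We prove it without exceptions.

\begin{theorem}\label{t:main-1}
Let $A$ be a connected finite dimensional hereditary $k$-algebra with $n$ simple modules.
\begin{itemize}
\item[(1)] The graph $\mg_t(\mod A)$ has infinitely many components if and only if $A/AeA$ is representation-infinite for some nonzero idempotent $e$.
\item[(2)] If $k$ is algebraically closed and $A$ is wild, then $\mg_t(\mod A)$ has two components for $n=2$, and infinitely many for $n\geq3$.
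\end{itemize}
Consequently, the Happel--Unger conjecture holds.
\end{theorem}

Fu and Geng obtain their result by showing that $\mg_{ct}(\mh)$ is connected whenever $k$ is algebraically closed~\cite[Theorem 1.2]{FG}. For Theorem~\ref{t:main-1} we need to control the cycles of this graph as well, and we shall determine its higher homotopy too. Let $\Delta(\mh)$ be the \emph{cluster complex}, whose faces are the basic rigid objects of the cluster category. The faces with finite link are dual to the cells of a regular cell complex $K(\mh)$, the \emph{exchange complex}. Its $1$-skeleton is $\mg_{ct}(\mh)$, and its $2$-cells are the finite polygons of mutations in two directions.

An exceptional curve $\X$ has weights $p_1,\dots,p_t$ and further positive integers $d_1,\dots,d_t$, which all equal $1$ if $k$ is algebraically closed (see Section~\ref{ss:curves}). Consider the product of $t$ simplices with vertex sets $\Z/p_1,\dots,\Z/p_t$. Its faces are the tuples $(J_1,\dots,J_t)$ of nonempty subsets $J_i\subseteq\Z/p_i$. Let $\Pi(\X)$ be the subcomplex formed by the faces with
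\begin{equation}\label{e:pi}
\sum_{i=1}^t d_i\Bigl(1-\frac1{|J_i|}\Bigr)<2 .
\end{equation}

\begin{theorem}\label{t:main-2}
Let $\mh$ be a connected hereditary abelian category with tilting objects over an arbitrary field, and let $n$ be the rank of its Grothendieck group.
\begin{itemize}
\item[(1)] Suppose that $\mh$ is derived equivalent to $\mod A$ with $A$ hereditary. Then $K(\mh)$ is contractible. The complex $\Delta(\mh)$ is an $(n-1)$-sphere if $A$ is representation-finite, and is contractible otherwise.
\item[(2)] In the remaining case $\mh$ is derived equivalent to $\coh\X$ with $\X$ tubular or wild, and there are homotopy equivalences
\[\Delta(\mh)\simeq S^{n-3}\qquad\text{and}\qquad K(\mh)\simeq\Pi(\X).\]
\end{itemize}
\end{theorem}

The representation-finite case is well known. Qiu and Tang~\cite{QT} proved that the cluster complex of a Euclidean quiver is contractible, and Yan and Zhu~\cite[Theorem A.1]{YZ} treated all symmetrizable affine types. For marked surfaces the homotopy type was found by Fomin, Shapiro and Thurston~\cite{FST}; the sphere with four punctures corresponds to the weights $(2,2,2,2)$. He and Le~\cite{HL} showed that the support $\tau$-tilting complex of any algebra is homotopy equivalent to the complement of Asai's purely non-rigid region, and computed this type for certain surface rigid algebras and for Brauer graph algebras. To our knowledge, Theorem~\ref{t:main-2} is new in all wild cases and for the other tubular weight types.

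As in~\cite{FG,Hub}, our proof is an induction through perpendicular categories. The new ingredient is that the part of $\Delta(\mod A)$ lying in an open half-space is contractible, provided that the half-space contains only finitely many vertices (Proposition~\ref{p:half}). We then let the half-space move.

Passing to $\pi_0$ and $\pi_1$ gives the following statements.

\begin{corollary}\label{c:components}
In case \textup{(2)} of Theorem~\ref{t:main-2}, the graph $\mg_{ct}(\mh)$ has exactly $\prod_{d_i\geq4}p_i$ components. If $k$ is algebraically closed, then $K(\mh)$ is $2$-connected for every $\mh$. In particular, $\mg_{ct}(\mh)$ is then connected, and its fundamental group is generated by squares and pentagons.
\end{corollary}

So the theorem of Fu and Geng fails over $\mathbb Q$ and over finite fields, and Corollary~\ref{c:components} says exactly when. The next statement was conjectured by Warkentin~\cite[Conjecture 8.15]{W} and by Kim and Yamazaki~\cite[Conjecture 1]{KY}. It was known in finite type, for acyclic surface types and for Euclidean quivers; see~\cite{FST,KY,QT}.

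\begin{corollary}\label{c:KY}
The fundamental group of the exchange graph of an acyclic skew-symmetrizable cluster algebra is generated by the conjugates of its rank two cycles, which have length $4$, $5$, $6$ or $8$.
\end{corollary}

Section~\ref{s:prelim} collects the facts that we use. Section~\ref{s:reduction} describes links and sets up the topological tools. The two parts of Theorem~\ref{t:main-2} are proved in Sections~\ref{s:algebra} and~\ref{s:curve}. Theorem~\ref{t:main-1} is proved in Section~\ref{s:proof}, and the corollaries in Section~\ref{s:consequence}.

\subsection*{Conventions}
The field $k$ is arbitrary unless we say otherwise. Algebras are basic and finite dimensional, and categories are $k$-linear with finite dimensional $\Hom$ and $\Ext$ spaces. We write $\Sigma$ for the suspension and $\tau$ for the Auslander--Reiten translation. The empty set counts as a face of a simplicial complex. Topological statements about a poset refer to its order complex, and an \emph{up-set} is a subset closed under passing to larger elements.

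\section{Cluster-tilting theory over an arbitrary field}\label{s:prelim}

\subsection{Hereditary categories with tilting objects}
Put $V(\mh)=\go(\mh)\otimes\R$. Let $\langle x,y\rangle$ be the Euler form, computed with $k$-dimensions, and put
\[(x,y)=\langle x,y\rangle+\langle y,x\rangle,\qquad q(x)=\langle x,x\rangle .\]
We often write $X$ for its class $[X]$. An object $E\in\mh$ is \emph{exceptional} if it is indecomposable and $\Ext^1(E,E)=0$. Then $\End(E)$ is a division algebra, and $q(E)>0$. For a set $\sigma$ of objects of $\md^b(\mh)$, let
\[\sigma^\perp=\{Y\in\mh\mid \Hom(E,\Sigma^iY)=0\text{ for all }E\in\sigma,\ i\in\Z\}.\]
This is an exact abelian subcategory closed under extensions, so it is hereditary.

By~\cite{HR}, a connected hereditary abelian category with tilting objects is derived equivalent to $\mod A$ for a hereditary algebra $A$, or to $\coh\X$ for an exceptional curve $\X$. We call a finite product of categories of these two kinds \emph{standard}.

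For a hereditary algebra we use the following facts. An exceptional module $E$ is determined by its class, and this class is a positive real root of the associated symmetrizable root system~\cite{Ri,HK}. The category $E^\perp$ is the module category of a hereditary algebra~\cite{GL}.

\subsection{Exceptional curves}\label{ss:curves}
We recall the structure of $\coh\X$ from~\cite{Le,LP} and~\cite[Chapter 0]{Ku}; see~\cite{GL} for perpendicular categories.

\begin{itemize}
\item[(X1)] The category $\coh\X$ is noetherian, has Serre duality, has a tilting bundle, and has no nonzero projective objects. An indecomposable sheaf is either a bundle, of positive rank, or a torsion sheaf, of rank zero.
\item[(X2)] The torsion sheaves form pairwise orthogonal uniserial tubes. All but finitely many have rank one, and the others have ranks $p_1,\dots,p_t$. The simple objects of the $i$-th of these are $S_{ij}$, $j\in\Z/p_i$, with $\tau S_{ij}=S_{i,j-1}$. The exceptional torsion sheaves are the indecomposables of length less than $p_i$ in these tubes.
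\item[(X3)] There is a class $\delta$ such that the sum of the simple objects of each tube is a positive multiple of $\delta$. The function $\langle x,\delta\rangle=-\langle\delta,x\rangle$ is a positive multiple of $\rk x$. Some autoequivalence $\theta$ of $\coh\X$ acts by $x\mapsto x-\rk(x)\delta$.
\item[(X4)] There is an exceptional line bundle $L$ such that, for a suitable numbering, $\Hom(L,S_{ij})\neq0$ exactly when $j=0$. The classes of $L$, $\delta$ and the $S_{ij}$ with $j\ne0$ form a basis of $V(\coh\X)$. Put
\[d_i=\dim_{\End(L)}\Hom(L,S_{i0})\cdot\dim_{\End(S_{i0})}\Hom(L,S_{i0}).\]
The curve is \emph{domestic} if $\sum_id_i(1-1/p_i)<2$, and this holds if and only if $\coh\X$ is derived equivalent to a hereditary algebra. Otherwise it is tubular or wild.
\item[(X5)] Let $E$ be exceptional of length $l$ in the $i$-th tube. Then $E^\perp\simeq\coh\X'\times\mod A'$. Here $A'$ has type $A_{l-1}$ and its simple modules are the composition factors of $E$ other than the top. The category $\coh\X'$ is perpendicular to all composition factors of $E$. The curve $\X'$ has the same numbers $d_j$ and $p_j$ as $\X$, except that $p_i$ is replaced by $p_i-l$.
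\end{itemize}

The next lemma is due to H\"ubner~\cite{Hu} for weighted projective lines. We include a proof valid over any field.

\begin{lemma}\label{l:bundle}
If $E$ is an exceptional bundle, then $E^\perp$ is the module category of a hereditary algebra.
\end{lemma}
\begin{proof}
Let $G$ be a tilting bundle and put $G_m=\theta^mG$. For a nonzero subsheaf $N$ of $G_m\oplus\tau G_m$ and $m\geq 0$, (X3) gives
\[\langle E,N\rangle\leq\dim\Hom(E,G\oplus\tau G)-m\langle E,\delta\rangle .\]
Fix $m$ so large that the right side is negative. Then $\Ext^1(E,N)\ne0$ for all such $N$. Hence a sheaf $Y$ with $\Ext^1(E,Y)=0$ has no nonzero map to $G_m\oplus\tau G_m$. In particular, $\Hom(E,G_m)=0$, and $\Ext^1(G_m,Y)=0$ for $Y\in E^\perp$.

The middle term of the universal extension $0\to G_m\to P\to E^a\to0$ lies in $E^\perp$, and $\Ext^i(P,Y)\cong\Ext^i(G_m,Y)$ for $Y\in E^\perp$ and $i=0,1$. So $P$ is projective in $E^\perp$. As $G_m$ is tilting, $P$ has a nonzero map to every nonzero object of $E^\perp$. Since $E^\perp$ is noetherian, $P$ is a projective generator.
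\end{proof}

\subsection{Cluster complexes}
The cluster category $\md^b(\mh)/\tau^{-1}\Sigma$, and with it $\Delta(\mh)$, depends only on the derived category~\cite{BMRRT,K}. So we may assume that $\mh$ is standard.

Let $\mf(\mh)\subseteq\md=\md^b(\mh)$ consist of the objects $M\oplus\Sigma P$ with $M\in\mh$ and $P$ projective. Equivalently, these are the $X\in\md^{\leq0}$ such that
\begin{equation}\label{e:F}
\Hom(X,\Sigma^iY)=0\qquad\text{for all }Y\in\mh\text{ and }i\geq2.
\end{equation}
For such $X$, \eqref{e:F} also holds for all $Y\in\md^{\leq0}$. The category $\mf(\mh)$ is a fundamental domain for the cluster category~\cite{BMRRT}. The vertices of $\Delta(\mh)$ are the exceptional objects and the $\Sigma P$ with $P$ indecomposable projective. A set $\sigma$ of vertices is a face if and only if $\Hom(X,\Sigma Y)=0$ for all $X,Y\in\sigma$.

The facets are the cluster-tilting objects. The graph $\mg_t(\mh)$ is the full subgraph of $\mg_{ct}(\mh)$ on the facets which contain no $\Sigma P$. We abbreviate $\Delta(\mod A)$ to $\Delta(A)$, and similarly for $K$ and $V$. If $A$ is representation-finite with $n$ simple modules, then $\Delta(A)$ is homeomorphic to $S^{n-1}$~\cite[Theorem 5.4]{DIJ}. For every other standard category, $\Delta(\mh)$ is infinite: it contains infinitely many preprojective modules or all the $\theta^mL$.

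\section{Reduction and wall-crossing}\label{s:reduction}

\subsection{Links}
The following is a case of silting reduction~\cite{AI,IY}. We give the argument because we need to follow the classes of the vertices.

\begin{proposition}\label{p:link}
Let $\mh$ be standard and let $\sigma$ be a face of $\Delta(\mh)$.
\begin{itemize}
\item[(1)] The category $\sigma^\perp$ is standard. It is a module category if $\mh=\mod A$, or if $\mh=\coh\X$ and $\sigma$ contains a bundle.
\item[(2)] The classes in $\sigma$ are linearly independent, and $V(\mh)=\spn\sigma\oplus V(\sigma^\perp)$.
\item[(3)] There is an isomorphism $\lambda\colon\lk(\sigma)\to\Delta(\sigma^\perp)$ with $[\lambda X]\equiv[X]$ modulo $\spn\sigma$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose first that $\sigma=\{E\}$. Part (1) was recorded in Section~\ref{s:prelim}. Every $X\in\md$ lies in a triangle
\[E_X\to X\to\lambda X\to\Sigma E_X,\qquad E_X=\bigoplus_j\Hom(\Sigma^jE,X)\otimes_{\End(E)}\Sigma^jE,\]
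and $\lambda$ is left adjoint to the inclusion of $\md^b(E^\perp)$ in $\md$. This gives $\go(\mh)=\Z[E]\oplus\go(E^\perp)$, hence (2) and the congruence in (3).

Let $\mz$ consist of the $X$ with $\Hom(E,\Sigma^iX)=0=\Hom(X,\Sigma^iE)$ for all $i>0$. For $Y\in\mz$, the object $E_Y$ involves only the $\Sigma^jE$ with $j\geq0$. So for $X,Y\in\mz$ the map
\[\Hom(X,\Sigma^iY)\to\Hom(X,\Sigma^i\lambda Y)=\Hom(\lambda X,\Sigma^i\lambda Y)\]
is bijective for $i>0$. For $i=0$ it is surjective, and its kernel consists of the maps which factor through $\add E$. Given $Y\in\md^b(E^\perp)$, take a triangle $X\to Y\to E'\to\Sigma X$ whose second map is a minimal left $\add\{\Sigma^jE\mid j\geq1\}$-approximation. Then $X\in\mz$ and $\lambda X\cong Y$. Thus $\lambda$ induces an equivalence $\mz/[\add E]\to\md^b(E^\perp)$ which preserves positive extensions.

It remains to see that $X\in\mz$ lies in $\mf(\mh)$ if and only if $\lambda X\in\mf(E^\perp)$. Since $E_X\in\md^{\leq0}$, we have $X\in\md^{\leq0}$ if and only if $\lambda X\in\md^{\leq0}$; for the converse use that $X$ is an extension of $\lambda X$ by $E_X$. Condition~\eqref{e:F} passes from $X$ to $\lambda X$ by adjunction. Conversely, let $\lambda X\in\mf(E^\perp)$ and $Y\in\mh$. As $E\in\mf(\mh)$, the object $E_Y$ involves only the $\Sigma^jE$ with $j\geq-1$. So $\lambda Y\in\md^{\leq0}$. For $i\geq2$, both $\Hom(X,\Sigma^iE_Y)$ and $\Hom(X,\Sigma^i\lambda Y)$ vanish, and so does $\Hom(X,\Sigma^iY)$.

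For a general face, choose $E\in\sigma$, taking a bundle if there is one. By adjunction, $\sigma^\perp$ is the perpendicular category of $\lambda(\sigma\setminus\{E\})$ in $E^\perp$. Now use induction.
\end{proof}

The decomposition $\go(\mh)=\Z[E]\oplus\go(E^\perp)$ makes the Euler form block triangular. By induction its determinant is nonzero, and $q(E)$ divides it. So there is a constant $c=c(\mh)$ with
\begin{equation}\label{e:c}
0<q(E)\leq c\qquad\text{for all exceptional }E\in\mh .
\end{equation}

\subsection{The exchange complex}
Let $\sP=\sP(\mh)$ be the poset of faces of $\Delta(\mh)$, and let $\sP^{\fin}$ be the up-set of faces with finite link. By Proposition~\ref{p:link}, every facet has $n$ vertices, and a finite link $\lk(\sigma)$ is a sphere of dimension $n-|\sigma|-1$. So the opposite of $\sP^{\fin}$ is the face poset of a regular CW complex~\cite{Bj}. This is the exchange complex $K(\mh)$, and $\sigma$ gives a cell of dimension $n-|\sigma|$.

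If $|\sigma|=n-1$, then $\sigma^\perp$ is the module category of a division algebra. So $\lk(\sigma)$ consists of two points $X,X^*$, and
\begin{equation}\label{e:exchange}
[X]+[X^*]\in\spn\sigma .
\end{equation}
Hence the $1$-skeleton of $K(\mh)$ is $\mg_{ct}(\mh)$. The $2$-cells are polygons with $4$, $5$, $6$ or $8$ sides, according to whether $\sigma^\perp$ has type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$.

\subsection{Moving half-spaces}
We use three standard facts. Let $f\colon Y\to Z$ be an order-preserving map of posets.
\begin{itemize}
\item[(T1)] If all $f^{-1}(Z_{\geq z})$ are contractible, or all $f^{-1}(Z_{\leq z})$ are, then $f$ is a homotopy equivalence~\cite{Qu}.
\item[(T2)] Suppose that $Z$ is covered by up-sets, or by down-sets. If $f^{-1}(Z')\to Z'$ is a homotopy equivalence for every finite intersection $Z'$ of members of the cover, then $f$ is a homotopy equivalence; see~\cite[Corollary 4K.2]{Hat} and~\cite{Mc}.
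\item[(T3)] An up-set of nonempty faces of a simplicial complex is homotopy equivalent to the union of the corresponding open simplices.
\end{itemize}

Write $\Delta=\Delta(\mh)$. For a set $S$ of vertices, let $\St(S)$ be the up-set of faces which meet $S$. The map $\sigma\mapsto\sigma\cap S$ shows that $\St(S)$ is homotopy equivalent to the full subcomplex on $S$. For a linear form $\ell$ on $V(\mh)$, let $\ell^+$ be the set of vertices $X$ with $\ell(X)>0$. Let $\Delta_\ell$ and $\lk(\sigma)_\ell$ be the full subcomplexes of $\Delta$ and $\lk(\sigma)$ on the vertices in $\ell^+$. If $\ell$ vanishes on $\sigma$, then Proposition~\ref{p:link} gives
\begin{equation}\label{e:halflink}
\lk(\sigma)_\ell\cong\Delta(\sigma^\perp)_{\ell'},\qquad \ell'=\ell|_{V(\sigma^\perp)},
\end{equation}
and $\ell'\neq0$ if $\ell\ne0$.

The first lemma is a form of the usual link argument of combinatorial Morse theory~\cite{BB,HV}.

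\begin{lemma}\label{l:wall}
Let $\ell$ vanish on a set $N$ of vertices, and let $Q\subseteq\sP$ be an up-set containing $\St(N)$. Suppose that $\lk(\sigma)_\ell$ is contractible for every nonempty face $\sigma\subseteq N$. Then the inclusion $Q\cap\St(\ell^+)\subseteq Q\cap\St(\ell^+\cup N)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Apply (T2) to the cover by $Q\cap\St(\ell^+)$ and the $\St(\{X\})$, $X\in N$. An intersection involving the first member lies in the smaller poset. Any other nonempty intersection is a cone $\sP_{\geq\sigma}$ with $\emptyset\ne\sigma\subseteq N$. It meets the smaller poset in the poset of faces of $\lk(\sigma)$ which meet $\ell^+$, and this is homotopy equivalent to $\lk(\sigma)_\ell$.
\end{proof}

\begin{lemma}\label{l:family}
Let $B$ be an open subset of a linear subspace of $V(\mh)^*$. For a vertex $X$, put $B_X=\{\ell\in B\mid\ell(X)>0\}$. Suppose that
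\begin{itemize}
\item[(i)] the hyperplanes $\{\ell\mid\ell(X)=0\}$ form a locally finite set in $B$;
\item[(ii)] each $B_X$ is convex, and $\bigcap_{X\in\sigma}B_X\neq\emptyset$ for each nonempty face $\sigma$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(1)] If $\Delta_\ell$ is contractible for all $\ell\in B$, then $\Delta\simeq B$.
\item[(2)] Let $Q$ be an up-set of nonempty faces and let $S$ be a set of vertices. If $Q\cap\St(\ell^+\cap S)\subseteq Q\cap\St(\ell^+)$ is a homotopy equivalence for all $\ell\in B$, then so is $Q\cap\St(S)\subseteq Q$.
\end{itemize}
\end{lemma}
\begin{proof}
By (i), we can triangulate $B$ so that each hyperplane meets it in a subcomplex. Let $T$ be the poset of nonempty simplices. On the interior of $s\in T$, the set $\ell^+$ has a constant value $s^+$, and $s\leq s'$ implies $s^+\subseteq s'^+$. Hence
\[R_S=\{(\sigma,s)\in Q\times T\mid\sigma\cap S\cap s^+\neq\emptyset\}\]
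is an up-set of $Q\times T$. Write $R$ for $R_S$ when $S$ is the set of all vertices.

For an up-set in a product $Y\times Z$ of posets, the preimage of $Y_{\leq y}$ deformation retracts onto the fibre over $y$, by $(y',z)\mapsto(y,z)$. We use this for both projections of $R_S$.

By (T3), the fibre of $R_S$ over $\sigma\in Q\cap\St(S)$ is homotopy equivalent to $\bigcup_{X\in\sigma\cap S}B_X$. This set is star-shaped by (ii). So $R_S\to Q\cap\St(S)$ and $R\to Q$ are homotopy equivalences by (T1).

The fibre of $R_S$ over $s\in T$ is $Q\cap\St(s^+\cap S)$. For (1), take $Q=\sP\setminus\{\emptyset\}$. Then $R\to T$ is a homotopy equivalence by (T1). For (2), cover $R$ by the preimages of the $T_{\leq s}$. These down-sets are closed under nonempty intersections, and on each of them the inclusion $R_S\subseteq R$ is a homotopy equivalence. By (T2), $R_S\subseteq R$ is a homotopy equivalence, and (2) follows.
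\end{proof}

\section{The cluster complex of a hereditary algebra}\label{s:algebra}

In this section $A$ is a hereditary algebra with simple modules $S_1,\dots,S_n$, not necessarily connected. A linear form $\ell$ on $V=V(A)$ is called \emph{almost negative} if $\ell(M)<0$ for all but finitely many exceptional modules $M$.

\begin{proposition}\label{p:half}
If $\ell$ is nonzero and almost negative, then $\Delta(A)_\ell$ is contractible.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=1$ the complex is one of the two points $S_1$ and $\Sigma S_1$.

Let $n\geq2$. Choose a form $\ell_0$ which is negative on all $S_i$ and is not a multiple of $\ell$. Then $\Delta(A)_{\ell_0}$ is the simplex spanned by the shifted projectives. The forms $\ell_t=(1-t)\ell_0+t\ell$, $0\leq t\leq1$, are nonzero, and they are all negative outside one finite set of vertices. So for $t'$ close to $t$ we have $\ell_{t'}^+=\ell_t^+\cup N$, where $\ell_t$ vanishes on $N$.

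Let $\sigma\subseteq N$ be a nonempty face. Then $\sigma^\perp$ is the module category of a hereditary algebra with fewer simple modules, and its exceptional objects are exceptional $A$-modules. So the restriction of $\ell_t$ is almost negative. It is nonzero, and $\lk(\sigma)_{\ell_t}$ is contractible by~\eqref{e:halflink} and induction. By Lemma~\ref{l:wall}, the homotopy type of $\Delta(A)_{\ell_t}$ is locally constant in $t$, hence constant.
\end{proof}

Let $V_+$ be the cone spanned by the $[S_i]$, and let $\len$ be the linear form with $\len(S_i)=1$. Let $W$ be the Weyl group, generated by the reflections $s_i$ in the $[S_i]$. Put
\[I=\bigcap_{w\in W}wV_+ .\]
This closed convex cone is a version of Kac's imaginary cone, and the next lemma is a variant of familiar facts about it~\cite[Chapter 5]{Kac}.

\begin{lemma}\label{l:cone}
\begin{itemize}
\item[(1)] We have $q\leq0$ on $I$.
\item[(2)] If $\ell$ is negative on $I\setminus\{0\}$, then there is $\varepsilon>0$ such that $\ell(M)<-\varepsilon\len(M)$ for all but finitely many exceptional modules $M$.
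\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $x\in I$ and $m=\inf_w\len(wx)$. A minimizing sequence $w_rx$ is bounded in $V_+$, so it has a limit point $y\in V_+$. We have $q(y)=q(x)$ and $\len(s_iy)\geq m=\len(y)$. Thus $(y,S_i)\leq0$ for all $i$, and $q(y)\leq0$.

(2) Otherwise there are distinct exceptional modules $M_r$ with $\ell(M_r)\geq-\len(M_r)/r$. Their classes are distinct positive real roots. Let $y$ be a limit point of $[M_r]/\len(M_r)$. Each $w\in W$ makes only finitely many positive real roots negative, so $y\in I\setminus\{0\}$. But $\ell(y)\geq0$, a contradiction.
\end{proof}

\begin{theorem}\label{t:algebra}
If $A$ is representation-infinite, then $\Delta(A)$ is contractible. The complex $K(A)$ is contractible for every hereditary algebra $A$.
\end{theorem}
\begin{proof}
Let $A$ be representation-infinite, and let $B$ be the set of forms which are negative on $I\setminus\{0\}$. It is open and convex, and it contains $-\len$. By Lemma~\ref{l:cone}(2), each $\ell\in B$ has a neighbourhood whose members are all negative outside one finite set of vertices. This gives condition (i) of Lemma~\ref{l:family}. It also shows that each $\ell\in B$ is almost negative. In particular $0\notin B$, since there are infinitely many exceptional modules.

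Let $\sigma$ be a nonempty face, and let $x$ be a convex combination of its classes. Suppose that a shifted projective $\Sigma P$ occurs in $x$ with positive coefficient. The modules in $\sigma$ do not have the top of $P$ as a composition factor, so $x\notin V_+$. If no shifted projective occurs, then $q(x)>0$, because $\Ext^1$ vanishes between the members of $\sigma$. In both cases $x\notin I$. By separation, some form $\ell$ is positive on $\sigma$ and nonpositive on $I$. For small $\varepsilon>0$, the form $\ell-\varepsilon\len$ lies in $\bigcap_{X\in\sigma}B_X$. This gives (ii).

By Proposition~\ref{p:half} and Lemma~\ref{l:family}(1), $\Delta(A)\simeq B$ is contractible.

For $K(A)$ we use induction on $n$. If $A$ is representation-finite, then $\emptyset$ is the least element of $\sP^{\fin}$. Otherwise $\sP^{\fin}\subseteq\sP\setminus\{\emptyset\}$. For a nonempty face $\sigma$, the poset $\sP^{\fin}\cap\sP_{\geq\sigma}\cong\sP^{\fin}(\sigma^\perp)$ is contractible by induction. So $K(A)\simeq\Delta(A)$ by (T1).
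\end{proof}

This proves Theorem~\ref{t:main-2}(1).

\section{The cluster complex of $\coh\X$}\label{s:curve}

\subsection{The torsion sphere}\label{ss:torsion}
Let $\mh=\coh\X$. By (X3), the symmetric form descends to $\overline V=V(\mh)/\R\delta$. The kernel of $\rk$ on $\overline V$ is
\[\overline V_0=\bigoplus_{i=1}^t\R^{\Z/p_i}/\R(1,\dots,1),\]
where the unit vectors are the $[S_{ij}]$. It has dimension $n-2$.

Put $s_i=\dim_k\End(S_{i0})$ and $h_i=\dim_k\Hom(L,S_{i0})$. The summands of $\overline V_0$ are orthogonal. In the basis $S_{i1},\dots,S_{i,p_i-1}$ of the $i$-th summand, the symmetric form is $s_i$ times the Cartan matrix of type $A_{p_i-1}$. So $q$ is positive definite on $\overline V_0$. We write $|v|^2=q(v)$ there, and $f\cdot v$ for the corresponding inner product.

By Serre duality, $(L,S_{i1})=-h_i$ and $(L,S_{ij})=0$ for $2\leq j<p_i$. The first diagonal entry of the inverse Cartan matrix is $1-1/p_i$, and $d_i=h_i^2/(s_iq(L))$. Hence the component $u$ of $[L]$ orthogonal to $\overline V_0$ satisfies $\rk u=1$ and
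\begin{equation}\label{e:u}
(u,u)=q(L)\Bigl(2-\sum_id_i(1-1/p_i)\Bigr).
\end{equation}

Let $S_0$ be the finite set of exceptional torsion sheaves, and let $\Delta_0$ be the full subcomplex on $S_0$. We call its faces \emph{torsion faces}. Through their composition factors, the exceptional objects of the $i$-th tube correspond to the proper cyclic intervals of $\Z/p_i$. Two of them are compatible if and only if the intervals are nested, or are disjoint and not adjacent. For a torsion face $\sigma$, let $J_i(\sigma)\subseteq\Z/p_i$ be the complement of the union of its intervals in the $i$-th tube. This set is nonempty.

A vector $v\in\overline V_0$ has a unique representative $(v_1,\dots,v_t)$ in which each function $v_i\colon\Z/p_i\to\R$ has minimum $0$. It is a positive combination of the classes in a unique torsion face $\sigma$, whose intervals are the connected components of the sets $\{v_i>a\}$, $a\geq0$. Thus the torsion faces span a complete simplicial fan in $\overline V_0$; it is a product of the fans of cyclohedra (cf.~\cite{CD}). It follows that
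\begin{equation}\label{e:sphere}
\Delta_0\text{ is homeomorphic to }S^{n-3}.
\end{equation}
Moreover, $J_i(\sigma)$ is the set on which $v_i$ attains its minimum.

Apply (X5) successively to the maximal intervals of $\sigma$. The smaller intervals pass to the factors of type $A$, and we obtain
\begin{equation}\label{e:torsionperp}
\sigma^\perp\simeq\coh\X_\sigma\times\mod A_\sigma .
\end{equation}
Here $A_\sigma$ is representation-finite and its modules are torsion sheaves. The curve $\X_\sigma$ has the weights $|J_i(\sigma)|$ and the same numbers $d_i$.

\subsection{Retraction to the torsion sheaves}

\begin{proposition}\label{p:retract}
Suppose that $\X$ is not domestic. Let $Q$ be an up-set of nonempty faces which includes every face containing a bundle. Then the inclusion $Q\cap\St(S_0)\subseteq Q$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
By~\eqref{e:u}, we can write $q(u)=-\rho^2$ with $\rho\geq0$. Then $q(ru+v)=|v|^2-\rho^2r^2$ for $v\in\overline V_0$. The linear forms on $\overline V$ are
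\[\ell_{f,a}(ru+v)=f\cdot v-ar,\qquad f\in\overline V_0,\ a\in\R .\]
We apply Lemma~\ref{l:family}(2) to $B=\{\ell_{f,a}\mid f\neq0,\ a>\rho|f|\}$ and $S=S_0$.

\smallskip\noindent\textbf{Step 1: finiteness.}
If $ru+v$ is the class of an exceptional bundle $E$, then $|v|\leq\rho r+\sqrt c$ by~\eqref{e:c}. Hence
\begin{equation}\label{e:estimate}
\ell_{f,a}(E)\leq-(a-\rho|f|)\,r+|f|\sqrt c .
\end{equation}
The image of $\go(\mh)$ in $\overline V$ is a lattice. So the vertices on which some member of a given compact subset of $B$ is nonnegative have only finitely many classes in $\overline V$. This implies condition (i).

\smallskip\noindent\textbf{Step 2: condition (ii).}
The set $\{\ell_{f,a}\mid a>\rho|f|\}$ is convex, and its members with $f=0$ are nonpositive on all vertices. So each $B_X$ is convex. The form $q$ is positive on the convex hull of the classes in a face $\sigma$. It is nonpositive on the closed convex cone $\{ru+v\mid r\geq0,\ |v|\leq\rho r\}$. Separating these two sets gives a form $\ell_{f,a}$ which is positive on $\sigma$ and has $a\geq\rho|f|$. Increasing $a$ slightly gives a point of $\bigcap_{X\in\sigma}B_X$.

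\smallskip\noindent\textbf{Step 3: the walls.}
Let $\ell\in B$ vanish on a face $\sigma$ which contains a bundle $E$. Then $\sigma^\perp$ is a module category. Since $\langle E,\delta\rangle\ne0$, the map $V(\sigma^\perp)\to\overline V$ is injective. Exceptional modules are determined by their classes, so Step 1 shows that $\ell$ is almost negative on $\sigma^\perp$. By~\eqref{e:halflink} and Proposition~\ref{p:half}, $\lk(\sigma)_\ell$ is contractible.

\smallskip\noindent\textbf{Step 4: crossing the walls.}
Fix $\ell=\ell_{f,a}\in B$. For large $b$ we have $\ell_{f,b}^+=\ell^+\cap S_0$ by~\eqref{e:estimate}. As $b$ decreases to $a$, the set $\ell_{f,b}^+$ changes only finitely often, by Step 1. At each change it gains the bundles on which $\ell_{f,b}$ vanishes. By Step 3 and Lemma~\ref{l:wall}, each resulting inclusion of the posets $Q\cap\St(\ell_{f,b}^+)$ is a homotopy equivalence. So $Q\cap\St(\ell^+\cap S_0)\subseteq Q\cap\St(\ell^+)$ is a homotopy equivalence, as required.
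\end{proof}

Call a face \emph{good} if it contains a bundle, or if it is a torsion face $\sigma$ with $\X_\sigma$ domestic. The good faces form an up-set $\sP^{\good}$. Let $\sP_0^{\good}$ be the subposet of good torsion faces.

\begin{lemma}\label{l:good}
For every exceptional curve, the inclusion $\sP_0^{\good}\subseteq\sP^{\good}$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
If $\X$ is domestic, both posets have the least element $\emptyset$. Otherwise we use induction on $n$. Now $\emptyset$ is not good, and by Proposition~\ref{p:retract} it suffices to consider the inclusion $\sP_0^{\good}\subseteq\sP^{\good}\cap\St(S_0)$.

Cover the larger poset by the up-sets $\sP^{\good}\cap\St(\{X\})$, $X\in S_0$. Their nonempty finite intersections are the posets $\sP^{\good}\cap\sP_{\geq\sigma}$, with $\sigma$ a nonempty torsion face. Proposition~\ref{p:link} and~\eqref{e:torsionperp} give
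\[\sP_{\geq\sigma}\cong\sP(\coh\X_\sigma)\times\sP(\mod A_\sigma).\]
This isomorphism preserves the ranks of the vertices, and it preserves perpendicular categories. So a face containing $\sigma$ is torsion, or good, exactly when its first component is. Over $\sigma$, our inclusion is therefore the corresponding inclusion for $\X_\sigma$, multiplied by $\sP(\mod A_\sigma)$. It is a homotopy equivalence by induction, and (T2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main-2}\textup{(2)}]
We may assume that $\mh=\coh\X$, where $\X$ is not domestic. Proposition~\ref{p:retract} with $Q=\sP\setminus\{\emptyset\}$ gives $\Delta(\mh)\simeq\St(S_0)\simeq\Delta_0$, which is a sphere by~\eqref{e:sphere}.

Torsion faces have infinite links by~\eqref{e:torsionperp}, so $\sP^{\fin}\subseteq\sP^{\good}$. If $\sigma$ is good, then $\sigma^\perp$ is derived equivalent to a hereditary algebra. Hence $\sP^{\fin}\cap\sP_{\geq\sigma}\cong\sP^{\fin}(\sigma^\perp)$ is contractible by Theorem~\ref{t:algebra}. Now (T1) and Lemma~\ref{l:good} give
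\[K(\mh)\simeq\sP^{\good}\simeq\sP_0^{\good}.\]

For $v\in\overline V_0$, let $J_i(v)$ be the set on which $v_i$ attains its minimum. Let $\Omega$ be the set of unit vectors $v$ for which $(J_1(v),\dots,J_t(v))$ satisfies~\eqref{e:pi}. By Section~\ref{ss:torsion}, $\Omega$ is the union of the open simplices of $\Delta_0$ which belong to $\sP_0^{\good}$.

On the other hand, the loci on which the tuple $(J_i(v))_i$ is constant are the open cones of the normal fan of the product of simplices. This fan gives a second triangulation of the unit sphere. In it, $\Omega$ is the union of the open simplices which correspond to the faces of $\Pi(\X)$. Applying (T3) to both triangulations gives $\sP_0^{\good}\simeq\Omega\simeq\Pi(\X)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main-1}}\label{s:proof}

We shall construct infinitely many $1$-cocycles on $K(A)$, and use simple connectedness to turn them into cuts of the tilting graph.

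\subsection{Preprojective modules}
Recall from~\cite[Chapter VIII]{ARS} that an indecomposable module over a hereditary algebra is preprojective if and only if only finitely many indecomposables have a nonzero map to it. In that case it is exceptional, and all those indecomposables are preprojective. The following lemma is well known for quivers. We prove it over any field.

\begin{lemma}\label{l:growth}
Let $A$ be connected, hereditary and representation-infinite, and let $S$ be a simple module. The multiplicity $[X:S]$ tends to infinity as $X$ runs through the indecomposable preprojective modules.
\end{lemma}
\begin{proof}
We use induction on the number of simple modules. We first show that almost all $X$ are sincere. Otherwise infinitely many of them have the same proper support $J$. They are preprojective over the corresponding quotient $A_J$, which is connected and representation-infinite. By induction, all multiplicities of $X$ and of $\tau_{A_J}X$ on $J$ tend to infinity.

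Choose a simple module $T$ outside $J$ which is adjacent to $J$, and let $X$ be large. If $\Ext^1(X,T)\ne0$, take a nonsplit sequence $0\to T\to Y\to X\to0$. If not, there is a nonsplit sequence $0\to\tau_{A_J}X\to Y\to T\to0$. In the second case $\Ext^1(X,Y)\neq0$, since $\Hom(X,T)=0$, and so $\Hom(Y,\tau X)\ne0$. In both cases $Y$ is indecomposable, because the end terms are indecomposable with disjoint supports and $T$ is simple. So $Y$ is preprojective and $q(Y)>0$. But $q(Y)=q(X)+q(T)+(X',T)$, where $X'$ is $X$ or $\tau_{A_J}X$. This tends to $-\infty$ by~\eqref{e:c}, a contradiction.

Now suppose that $[X:S]\leq a$. Let $X_0$ be the largest submodule of $X$ without the composition factor $S$. Then $X/X_0$ embeds in the $a$-th power of the injective hull of $S$, so its length is bounded. The summands of $X_0$ are preprojective and not sincere, so they come from a finite list. If $X\neq X_0$, each such summand $Y$ has multiplicity at most $\dim_k\Ext^1(X/X_0,Y)$, since otherwise one copy would split off from $X$. Hence the length of $X$ is bounded, and there are only finitely many such $X$.
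\end{proof}

\subsection{A family of cocycles}
In this subsection $A$ is connected and hereditary with $n$ simple modules. We fix a primitive idempotent $e$ such that $A'=A/AeA$ is connected and representation-infinite. Let $P=eA$ and let $S$ be its top. Since $P^\perp=\mod A'$, we may identify $\Delta(A')$ with the link of $\Sigma P$ in $\Delta(A)$; on modules this is the identity. Write $\tau'$ for the translation of $A'$, and let $c=c(\mod A)$ be as in~\eqref{e:c}.

For an indecomposable preprojective $A'$-module $Y$, put
\[b(Y)=\dim\Ext^1_A(S,Y)+\dim\Ext^1_A(\tau'^{-1}Y,S)=-\langle S,Y\rangle-\langle\tau'^{-1}Y,S\rangle .\]
This is a nonnegative linear combination of the multiplicities of $Y$ and $\tau'^{-1}Y$. It is not the zero combination, because $A$ is connected. So $b(Y)$ tends to infinity by Lemma~\ref{l:growth}.

\begin{lemma}\label{l:rank2}
Let $U$ be a face of $\Delta(A)$ consisting of $n-2$ modules over $A'$. Suppose that $U^\perp$ contains an indecomposable preprojective $A'$-module $Y$. If the link of $U$ in $\Delta(A)$ is finite, then $b(Y)<2c$.
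\end{lemma}
\begin{proof}
The category $U^\perp\cap\mod A'=(U\cup\{\Sigma P\})^\perp$ has rank one, so it equals $\add Y$. It is closed under subobjects in $U^\perp$, so $Y$ is simple in $U^\perp$. The other simple object $Y'$ of $U^\perp$ is not an $A'$-module, so $[Y':S]\geq1$.

The space $\spn U$ is the hyperplane of $V(A')$ on which $\langle-,Y\rangle$ vanishes. By the Auslander--Reiten formula, $\langle\tau'^{-1}Y,x\rangle=-\langle x,Y\rangle$ for $x\in V(A')$. Hence $[Y]+[\tau'^{-1}Y]\in\spn U$, and therefore $\langle Y,Y'\rangle=-\langle\tau'^{-1}Y,Y'\rangle$. Thus
\[\langle Y,Y'\rangle-\langle Y',Y\rangle=g(Y'),\qquad\text{where }g(x)=-\langle x,Y\rangle-\langle\tau'^{-1}Y,x\rangle .\]
The linear form $g$ on $V(A)$ vanishes on $V(A')$, and $g(S)=b(Y)$. So $g(Y')=b(Y)\,[Y':S]\geq b(Y)$.

Since $Y$ and $Y'$ are the two simple modules of a hereditary algebra, one of $\langle Y,Y'\rangle$ and $\langle Y',Y\rangle$ is zero. So $g(Y')=|(Y,Y')|$. If the link is finite, then $U^\perp$ is representation-finite and $q$ is positive definite on $V(U^\perp)$. This gives $|(Y,Y')|<2\sqrt{q(Y)q(Y')}\leq2c$.
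\end{proof}

Say that $\tau'^{-m}P'$, with $P'$ an indecomposable projective $A'$-module, has \emph{level} $m$. All other vertices of $\Delta(A')$ have level $\infty$. A nonzero map between exceptional $A'$-modules cannot decrease the level.

For a facet $C$ of $\Delta(A')$, let $\mu(C)$ be the least level of its vertices. Let $\me_m$ be the set of facets with $\mu(C)=m$. Each of them has $n-1$ vertices, so it is an edge of $\mg_{ct}(\mod A)$. For large $m$, the modules of level $m$ are sincere over $A'$. Then each $C\in\me_m$ consists of modules, and the edge $C$ joins $C\cup\{\Sigma P\}$ to a tilting $A$-module $T(C)$.

\begin{lemma}\label{l:cocycle}
For all large $m$, the boundary of each $2$-cell of $K(A)$ contains either no edge or exactly two edges of $\me_m$.
\end{lemma}
\begin{proof}
A $2$-cell containing $C\in\me_m$ is given by a face $U=C\setminus\{X\}$ with finite link. Let $C^*=U\cup\{X^*\}$ be the other facet of $\Delta(A')$ containing $U$. Only $C$ and $C^*$ can be edges of this cell in $\me_m$. So we must show that $\mu(C^*)=m$.

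Suppose not, and let $m'=\min\{m,\mu(C^*)\}$. All vertices of $U$ have level greater than $m'$, and one vertex $Y\in\{X,X^*\}$ has level $m'$. So $\Hom(U,Y)=0$. Also $\Ext^1(U,Y)=0$, and therefore $Y\in U^\perp$. By Lemma~\ref{l:rank2}, $b(Y)<2c$. This bounds $m'$ independently of $m$.

For large $m$ we thus have $m'<m$ and $Y=X^*$. Choose $Z\in C$ of level $m$. If $Z\in U$, then $\langle Z,Y\rangle=0$. If $Z=X$, then $\langle Z,Y\rangle=-q(Y)$ by~\eqref{e:exchange}. Since $\Hom(Z,Y)=0$, both cases give
\[c\geq\dim\Ext^1(Z,Y)=\dim\Hom(Y,\tau'Z)=\dim\Hom(\tau'^{m'}Y,\tau'^{m'+1}Z).\]
Here $\tau'^{m'}Y$ is projective over $A'$, and $\tau'^{m'+1}Z$ has level $m-m'-1$. By Lemma~\ref{l:growth}, $m-m'$ is bounded independently of $m$. This is impossible for large $m$.
\end{proof}

\subsection{End of the proof}
(1) Suppose that $A/AeA$ is representation-infinite for some $e\neq0$. Then the valued quiver of $A$ has a proper connected full subquiver of infinite type. Add adjacent vertices to it until only one vertex is left out. This puts us in the situation of the previous subsection.

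By Lemma~\ref{l:cocycle}, the indicator function of $\me_m$ is a $1$-cocycle on $K(A)$ with values in $\Z/2$ for large $m$. By Theorem~\ref{t:algebra} it is a coboundary. So every closed walk in $\mg_{ct}(\mod A)$ uses an even number of edges of $\me_m$.

Let $C_m\in\me_m$ be the facet $\tau'^{-m}A'$, and let $m\neq m'$ be large. Suppose that a path in $\mg_t(\mod A)$ joins $T(C_m)$ to $T(C_{m'})$. The facets containing $\Sigma P$ span a subgraph isomorphic to $\mg_{ct}(\mod A')$, which is connected by Theorem~\ref{t:algebra}. So we can close up the path using the edge $C_{m'}$, a path in this subgraph, and the edge $C_m$. Every edge of $\me_m$ has one end in this subgraph and the other in $\mg_t(\mod A)$. Hence the closed walk uses exactly one edge of $\me_m$, a contradiction. Thus the $T(C_m)$, for large $m$, lie in distinct components.

Conversely, suppose that $A/AeA$ is representation-finite for all $e\ne0$. Then only finitely many facets contain a shifted projective. The graph $\mg_t(\mod A)$ is obtained by deleting them from the connected, locally finite graph $\mg_{ct}(\mod A)$. So it has finitely many components.

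(2) Let $A=kQ$ be wild. If $n=2$, then $\Delta(A)$ is a doubly infinite path in which the two shifted projectives are adjacent. The edges avoiding them form two rays, so there are two components.

Let $n\geq3$. The quiver $Q$ has a multiple arrow, or else a chordless cycle in its underlying graph, or else it is a tree containing a Euclidean tree. In each case it has a full subquiver of infinite type. This subquiver is proper, since $n\geq 3$ and $Q$ is not Euclidean. So (1) applies.

Finally, let $\mh$ be as in the Happel--Unger conjecture. If it has no nonzero projective objects, then $\mg_t(\mh)$ is connected by~\cite[Theorem 1.1]{FG}. Otherwise $\mh\simeq\mod A$ with $A$ hereditary~\cite{H98}. The form $q$ of $\mh$ is not positive semidefinite of corank at most one, so $A$ is wild. By (2), $\mg_t(\mh)$ is disconnected. \qed

\begin{remark}
Over fields which are not algebraically closed, there are wild algebras with $n\geq3$ for which all $A/AeA$ with $e\neq0$ are representation-finite. An example is given by a path with three vertices whose edges have types $B_2$ and $G_2$. For these algebras Theorem~\ref{t:main-1}(1) shows that the number of components is finite. We do not determine this number.
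\end{remark}

\section{Consequences}\label{s:consequence}

\subsection{Components and cycles of cluster-tilting graphs}

\begin{proof}[Proof of Corollary~\ref{c:components}]
The complex $\Pi(\X)$ contains every vertex of the product of simplices. It contains the edges in the $i$-th direction if and only if $d_i/2<2$. So it has $\prod_{d_i\geq4}p_i$ components, and by Theorem~\ref{t:main-2} so does $\mg_{ct}(\mh)$.

Let $k$ be algebraically closed, so that all $d_i=1$. A face violating~\eqref{e:pi} has at least three factors of positive dimension, and the face with sizes $(2,2,2)$ satisfies~\eqref{e:pi}. Hence $\Pi(\X)$ contains the $3$-skeleton of the product of simplices, and is $2$-connected. In case (1) of Theorem~\ref{t:main-2}, $K(\mh)$ is contractible. In either case, the fundamental group of the $1$-skeleton is generated by the conjugates of the boundaries of the $2$-cells. These are squares and pentagons, since the types $B_2$ and $G_2$ do not occur over $k$.
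\end{proof}

\begin{remark}
Let $\X$ be obtained from $\mathbb P^1_k$ by inserting a weight $p$ at one closed point of degree $d$. Then $d_1=d$. For $d\geq4$, the graph $\mg_t(\coh\X)=\mg_{ct}(\coh\X)$ has exactly $p$ components. Thus every number of components occurs over $\mathbb Q$ and over each finite field. For $d=3$ and $p\geq3$, the complex $\Pi(\X)$ is the complete graph on $p$ vertices. Then $\mg_{ct}(\coh\X)$ is connected, but its rank two cycles do not generate its fundamental group.
\end{remark}

\subsection{Application to cluster algebras}

\begin{proof}[Proof of Corollary~\ref{c:KY}]
An acyclic skew-symmetrizable matrix is the exchange matrix of a hereditary algebra $A$ over a finite field. The seeds of the cluster algebra correspond bijectively to the facets of $\Delta(A)$, compatibly with mutation. This is proved in~\cite{CK} for skew-symmetric matrices and in~\cite{Ru} in general, and the choice of coefficients does not affect the exchange graph~\cite{CL}. So the exchange graph is the $1$-skeleton of $K(A)$, and its finite rank two cycles are the boundaries of the $2$-cells. By Theorem~\ref{t:algebra}, $K(A)$ is simply connected.
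\end{proof}

\end{document}
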